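# Binary zero-correlation-zone sets asymptotically attain the Tang–Fan–Matsufuji bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of $K$ sequences of period $N$ with zero correlation zone $Z$ satisfies $N\ge K(Z+1)$. For binary sequences it has long been conjectured that $N\ge 2KZ$. We disprove this conjecture by an explicit construction. We then show that the least period of a binary set is $(1+O(K^{-1/5}))K(Z+1)$, uniformly in $Z$. The same asymptotic formula, with error $o(1)$, holds over every fixed alphabet of roots of unity. The construction uses a termwise form of the tail-end condition that defines cross Z-complementary pairs.

## 1. The problem and the results

Let $\mu_r$ be the set of $r$-th roots of unity. For sequences $x,y$ of period $N$, put
$$R_{x,y}(\tau)=\sum_{v=0}^{N-1}x(v)\overline{y(v+\tau)}.$$
An *$r$-ary $(N,K,Z)$ set*, or zero-correlation-zone (ZCZ) set, consists of sequences $x_1,\dots,x_K$ of period $N$ over $\mu_r$ such that
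$$R_{x_k,x_l}(\tau)=0\quad\text{for }|\tau|\le Z,\text{ unless }k=l\text{ and }\tau=0 .$$
Binary means $r=2$. Let $N_r(K,Z)$ be the least $N$ for which such a set exists.

The shifts of the $x_k$ by $0,1,\dots,Z$ are pairwise orthogonal. This gives the Tang–Fan–Matsufuji bound [2]:
$$N\ge K(Z+1).\tag{1}$$
For binary sets, the bound has been believed to be off by a factor of about two.

**Binary ZCZ conjecture.** *Every binary $(N,K,Z)$ set with $K\ge2$ satisfies $N\ge 2KZ$.*

The conjecture appears in [3, eq. (22)], where it is attributed to [2], and in [4, eq. (56)]. It is called "widely accepted" in [5, Definition 4] and is quoted as a fact in [6, Lemma 1]. Binary sets with $N=2KZ$ are customarily called optimal. By [3, Proposition 2], the conjecture would imply the circulant Hadamard conjecture.

### Previous results

The best previous constructions known to me give the following ratios $KZ/N$ for $K\ge2$ and arbitrarily large $Z$.

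| Alphabet | $KZ/N$ | Sources |
|---|---|---|
| binary | $1/2$ | Fan–Suehiro–Kuroyanagi–Deng [7]; also [4], [8] |
| $\mu_p$, $p$ prime | $1-1/p$ | Kumar–Sarkar–Majhi [5] |
| $\mu_4$ | $7/8$ | Torii–Nakamura–Suehiro [9]; Zeng–Hu–Liu [3] |

The ratio can tend to $1$ if the alphabet is allowed to grow [4], [6]. To my knowledge, this was not known for any fixed $\mu_r$.

### New results

Call two binary sequences *equivalent* if one is a cyclic shift of the other, up to sign.

**Theorem 1.** *Let $q\ge7$ be a prime with $q\equiv3\pmod 4$. Let $K\ge q^2(q+1)$ be the order of a Hadamard matrix, and let $a\ge0$ be an integer. Then there is a binary $(N,K,Z)$ set with*
$$N=2^a q(q+1)K,\qquad Z=2^a q(q-2),\qquad\text{so that}\quad \frac{KZ}{N}=\frac{q-2}{q+1}>\frac12 .$$

For example, $q=7$, $K=400$ and $a=0$ give a binary $(22400,400,35)$ set. The conjecture requires period at least $28000$.

**Theorem 2.** *There are absolute constants $C,K_0$ such that, for all $K\ge K_0$ and all $Z\ge1$,*
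$$K(Z+1)\le N_2(K,Z)\le (1+CK^{-1/5})\,K(Z+1).$$
*The sets giving this upper bound, and those in Theorem 1, can be chosen to consist of pairwise inequivalent sequences.*

Since $Z+1\le 3Z/2$ for $Z\ge2$, the conjecture fails for every sufficiently large $K$ and every $Z\ge2$. It also cannot be repaired by replacing $2$ with any constant greater than $1$.

**Theorem 3.** *For every fixed $r\ge2$, we have $N_r(K,Z)=(1+o(1))K(Z+1)$ as $K\to\infty$, uniformly in $Z\ge 1$.*

### Method

The starting point is the idea behind the cross Z-complementary pairs and sets of Liu, Yang, Guan and Xiao [1]. When blocks are sent one after another, a short shift sees only the correlations inside the blocks and the *tail ends* of the cross-correlations between cyclically consecutive blocks. If these sums vanish, no guard space is needed.

We make these sums vanish term by term, which allows a whole Hadamard matrix to be superimposed on the blocks (Section 2). The tail-end condition then becomes a connectivity problem. One must turn a nearly square matrix with orthogonal rows into its own cyclic column shift, changing only a few rows at a time (Section 3). Section 4 solves this problem over $\{\pm1\}$, and Section 6 solves it over $\mu_p$ for odd $p$.

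### Results used without proof

Call $n$ *$p$-admissible* if $p\mid n$ and there is an $n\times n$ matrix over $\mu_p$ with pairwise orthogonal rows. Admissible numbers are closed under multiplication, by taking Kronecker products. Theorems 2 and 3 use the following facts.

- **(F1)** For every odd prime $\ell$, the number $2(\ell+1)$ is $2$-admissible (Paley [10]).
- **(F2)** For all large $x$, the interval $[x-x^{0.525},x]$ contains a prime (Baker–Harman–Pintz [11]).
- **(F3)** For all large $x$, the interval $[x/2,x]$ contains a prime congruent to $3$ modulo $4$ (the prime number theorem for progressions).
- **(F4)** For every prime $p$, the numbers $p$ and $2p$ are $p$-admissible (Butson [12]).

## 2. Chains give ZCZ sets

Fix a prime $p$ and put $\omega=e^{2\pi i/p}$. Let $X$ be a set of size $M$, and let $\pi$ be a permutation of $X$ consisting of a single $M$-cycle. For functions on $X$, write $\langle f,f'\rangle=\sum_{\xi\in X}f(\xi)\overline{f'(\xi)}$. We use the same notation for vectors.

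**Definition.** An *$(M,n,D)$-chain* is a family $(h_t)_{t\in\mathbb Z}$ of functions $X\to\mu_p$ such that
$$h_{t+n}=h_t\circ\pi\ \text{ for all }t,\qquad \langle h_t,h_{t'}\rangle=0\ \text{ whenever }0<|t-t'|\le D .$$

To see the connection with [1], fix $\xi_0\in X$ and form the $M$ blocks $\mathbf a_m=(h_t(\pi^m\xi_0))_{0\le t<n}$. Let $\rho$ denote aperiodic correlation. For $0<\tau<n$,
$$\sum_{m\in\mathbb Z_M}\rho(\mathbf a_m,\mathbf a_m)(\tau)=\sum_{t=0}^{n-\tau-1}\langle h_t,h_{t+\tau}\rangle,$$
$$\sum_{m\in\mathbb Z_M}\rho(\mathbf a_{m+1},\mathbf a_m)(n-\tau)=\sum_{t=0}^{\tau-1}\langle h_{t+n},h_{t+n-\tau}\rangle .$$
These are the front-end autocorrelation sum and the tail-end cross-correlation sum of [1]. In a chain, every summand on the right vanishes when $\tau\le D$.

The next lemma combines a chain with two standard tools: interleaving (see [3], [9]) and the Golay-type recursion for complementary sets (see [13]).

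**Lemma 4.** *Suppose an $(M,n,D)$-chain exists and $p\mid n$. Let $L=p^a$ with $a\ge0$, and put $N=nML$. Then one can assign to each $w\in\mu_p^n$ a sequence $x_w$ of period $N$ over $\mu_p$ such that, for all $w,w'$,*
$$R_{x_w,x_{w'}}(\tau)=\begin{cases}ML\langle w,w'\rangle,&\tau=0,\\ 0,&0<|\tau|\le DL.\end{cases}\tag{2}$$
*If $p=2$, then also $x_{-w}=-x_w$.*

*Proof.* Define polynomials by $G^{(0)}_{w,t}(z)=w_t$ for $0\le t<n$, and
$$G^{(k+1)}_{w,ps+i}(z)=\sum_{j=0}^{p-1}\omega^{ij}z^{jp^k}G^{(k)}_{w,ps+j}(z)\qquad(0\le s<n/p,\ 0\le i<p).$$
By induction, $G^{(k)}_{w,t}$ has degree $p^k-1$ and all its coefficients lie in $\mu_p$.

On $|z|=1$, each step multiplies $\sum_tG_{w,t}\overline{G_{w',t}}$ by $p$, because the columns of $(\omega^{ij})$ are orthogonal. After $a$ steps this sum is therefore the constant $L\langle w,w'\rangle$. Write $G^{(a)}_{w,t}(z)=\sum_{u=0}^{L-1}\gamma_w(t,u)z^u$. Comparing coefficients gives
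$$\sum_{t=0}^{n-1}\ \sum_{\substack{0\le u,u'<L\\u'-u=\tau}}\gamma_w(t,u)\overline{\gamma_{w'}(t,u')}=\begin{cases}L\langle w,w'\rangle,&\tau=0,\\0,&\tau\ne0.\end{cases}\tag{3}$$

Extend $\gamma_w$ to be $n$-periodic in $t$. Fix $\xi_0\in X$ and set
$$x_w(u+Lt)=\gamma_w(t,u)\,h_t(\xi_0)\qquad(t\in\mathbb Z,\ 0\le u<L).$$
This sequence has period $N$, since $h_{t+nM}=h_t$. For $p=2$ it changes sign with $w$.

Let $|\tau|\le DL$. For each $u\in\{0,\dots,L-1\}$, write $u+\tau=dL+u'$ with $0\le u'<L$. Here $d$ and $u'$ depend on $u$, and $|d|\le D$. We have $h_{t+nm}(\xi_0)=h_t(\pi^m\xi_0)$, and $\pi^m\xi_0$ runs through $X$ as $m$ runs from $0$ to $M-1$. Hence
$$R_{x_w,x_{w'}}(\tau)=\sum_{u=0}^{L-1}\sum_{t=0}^{n-1}\gamma_w(t,u)\overline{\gamma_{w'}(t+d,u')}\,\langle h_t,h_{t+d}\rangle .$$
The terms with $d\ne0$ vanish. The terms with $d=0$ add up to $M$ times the left side of (3). ∎

If $n$ is $p$-admissible, we can let $w$ run through $n$ pairwise orthogonal vectors. Lemma 4 then gives an $(nML,n,DL)$ set, whose ratio $KZ/N$ is $D/M$. So we need chains with $D$ close to $M$.

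## 3. Small switches give chains

A *frame* of size $Q$ is a set of $Q$ pairwise orthogonal functions $X\to\mu_p$. Two frames $F,F'$ are *$b$-close* if they have partitions $F=\bigsqcup_i C_i$ and $F'=\bigsqcup_i C'_i$ such that

- $|C_i|=|C'_i|\le b$ for every $i$, and
- every member of $C_i$ is orthogonal to every member of $C'_j$ whenever $i\ne j$.

Thus $F$ can be turned into $F'$ by replacing at most $b$ rows at a time, in the spirit of Orrick's switching of Hadamard matrices [14]. For a permutation $\sigma$ of $X$, write $F\circ\sigma=\{f\circ\sigma:f\in F\}$, and similarly for lists. Composition with $\sigma$ preserves inner products.

**Lemma 5.** *Let $2\le b<Q$ and $g\ge1$, and put $e=\lceil Q/(b-1)\rceil$. Let $F_0,\dots,F_g$ be frames of size $Q$ such that consecutive frames are $b$-close and $F_g=F_0\circ\pi$. Then an $(M,n,Q-b)$-chain exists for every integer*
$$n\ge\bigl(g(e+1)+e-1\bigr)Q .$$

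*Proof.* Put $D=Q-b$. A *round* is a list of at least $D+1$ pairwise orthogonal functions. For rounds $A,B$, write $A\to B$ if any two entries of the concatenation $AB$ at distance between $1$ and $D$ are orthogonal. We use three kinds of transition.

*(i) Switching.* Let $F,F'$ be $b$-close. List $F$ part by part to get $A$. List $F'$ part by part, with the parts in the same order, to get $B$. Suppose entry $i$ of $A$ is not orthogonal to entry $j$ of $B$. Then these entries lie in corresponding parts, so $j\ge i-(b-1)$. Their distance in $AB$ is $Q+j-i\ge D+1$. Hence $A\to B$.

*(ii) Reordering.* Let $A$ be an ordering of a frame. Form $B$ by moving at most $b-1$ entries to the end, in any order. No entry advances towards the front by more than $b-1$ places. So the two copies of any function in $AB$ are at distance at least $Q-(b-1)=D+1$. Distinct members of the frame are orthogonal, so $A\to B$.

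Any target ordering can be reached in exactly $e$ such steps. Cut the target into $e$ consecutive pieces of size at most $b-1$, and move these pieces to the end in turn.

*(iii) Padding.* Let $P,P'$ be prefixes of the same ordering of a frame, each of length at least $D+1$. Two copies of a function in $PP'$ are at distance $|P|$. Hence $P\to P'$.

By (i), for $0\le i<g$ there are orderings $A_i$ of $F_i$ and $B_{i+1}$ of $F_{i+1}$ with $A_i\to B_{i+1}$. Put $B_0=B_g\circ\pi^{-1}$, which is an ordering of $F_0$. By (ii), we can pass from $B_i$ to $A_i$ in $e$ steps.

Take $\nu\ge e$ prefixes $P_1,\dots,P_\nu$ of $B_0$, each of length at least $D+1$. We obtain
$$P_1\to\cdots\to P_\nu\to B_0\to\cdots\to A_0\to B_1\to\cdots\to A_{g-1}.$$
Let $\Lambda$ be the concatenation of these rounds. Since $P_1\circ\pi$ is a prefix of $B_g$, we also have $A_{g-1}\to P_1\circ\pi$. So in the two-sided list
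$$\dots,\ \Lambda\circ\pi^{-1},\ \Lambda,\ \Lambda\circ\pi,\ \Lambda\circ\pi^2,\ \dots$$
every two consecutive rounds are related by $\to$. Entries at distance at most $D$ lie in the same round or in consecutive rounds. The list is therefore an $(M,|\Lambda|,D)$-chain.

Finally, $|\Lambda|=g(e+1)Q+\sum_j|P_j|$. The last sum can be any integer in $[\nu Q-\nu(b-1),\nu Q]$. This interval contains $[(\nu-1)Q,\nu Q]$, because $\nu(b-1)\ge Q$. Letting $\nu$ run through $e,e+1,\dots$ gives every $n$ in the stated range. ∎

## 4. The binary construction

**Proposition 6.** *Let $q\equiv3\pmod4$ be prime. A binary $\bigl(q(q+1),\,n,\,q(q-2)\bigr)$-chain exists for every $n\ge q^2(q+1)$.*

The frame used below comes from Scarpis's construction of Hadamard matrices [15]. The new point is that it is $2q$-close to its image under a permutation that cycles all its columns.

*Proof.* **Step 1: the cycle.** Let $X=\{0,1,\dots,q\}\times\mathbb F_q$, and define
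$$\pi(j,y)=(j+1,y)\quad(j<q),\qquad \pi(q,y)=(0,y+1).$$
Since $q$ is prime, $\pi$ is a single cycle of length $M=q(q+1)$.

**Step 2: from words to sign vectors.** Let $\chi$ be the quadratic character of $\mathbb F_q$, with $\chi(0)=0$. Put $\lambda(0)=1$, and $\lambda(y)=\chi(y)$ for $y\ne0$. For $d\ne0$,
$$\sum_y\chi(y)\chi(y+d)=\sum_{y\ne0}\chi(1+d/y)=-1.$$
Since $\chi(-1)=-1$, it follows that
$$\sum_y\lambda(y)\lambda(y+d)=-1+\chi(d)+\chi(-d)=-1 .$$

For a word $c=(c_0,\dots,c_q)\in\mathbb F_q^{q+1}$, define $f_c:X\to\{\pm1\}$ by
$$f_c(j,y)=\lambda(y+c_j).$$
In $\langle f_c,f_{c'}\rangle$, each coordinate $j$ with $c_j=c'_j$ contributes $q$, and every other coordinate contributes $-1$. Thus
$$\langle f_c,f_{c'}\rangle=0\quad\text{if }c\text{ and }c'\text{ agree in exactly one coordinate.}\tag{4}$$
Directly from the definitions,
$$f_c\circ\pi=f_{(c_1,\dots,c_q,\;c_0+1)}.\tag{5}$$

**Step 3: the frame.** Let $\theta$ generate $\mathbb F_{q^2}^*$ and put $\alpha=\theta^{(q-1)/2}$. Then $\alpha^{q+1}=-1$. The number $(q-1)/2$ is odd, and hence coprime to $q+1$. So $\alpha$ generates the cyclic group $\mathbb F_{q^2}^*/\mathbb F_q^*$ of order $q+1$.

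Let $\operatorname{Tr}:\mathbb F_{q^2}\to\mathbb F_q$ be the trace. For $\beta\in\mathbb F_{q^2}$, put
$$c(\beta)=\bigl(\operatorname{Tr}(\alpha^j\beta)\bigr)_{j=0}^{q},$$
and let $\mathcal C$ be the set of these words.

If $\beta\ne0$, the elements $\beta,\alpha\beta,\dots,\alpha^q\beta$ represent each one-dimensional $\mathbb F_q$-subspace exactly once. The kernel of $\operatorname{Tr}$ is one of these subspaces, so $c(\beta)$ has exactly one zero coordinate. By linearity, $|\mathcal C|=q^2$ and any two distinct words of $\mathcal C$ agree in exactly one coordinate. By (4),
$$F=\{f_c:c\in\mathcal C\}$$
is a frame of size $q^2$.

**Step 4: the switch.** For a word $c$, write $c^*=(c_0,\dots,c_{q-1},1-c_q)$. If $c=c(\beta)$, then $c(\alpha\beta)=(c_1,\dots,c_q,-c_0)$, because $\alpha^{q+1}=-1$. So (5) says that $f_{c(\beta)}\circ\pi=f_{c(\alpha\beta)^*}$. Therefore
$$F\circ\pi=\{f_{c^*}:c\in\mathcal C\}.$$

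Partition $\mathcal C$ according to the set $\{c_q,1-c_q\}$, which is the orbit of $c_q$ under the involution $y\mapsto1-y$. Each value of $c_q$ occurs for exactly $q$ words, so each part has at most $2q$ words. Transfer this partition to $F$ by $c\mapsto f_c$, and to $F\circ\pi$ by $c\mapsto f_{c^*}$.

Let $c,c'\in\mathcal C$ lie in different parts. Then $c'_q\ne c_q$ and $c'_q\ne1-c_q$. So $c'$ agrees with $c^*$ in the same coordinates as it agrees with $c$, and there is exactly one such coordinate. By (4), $\langle f_{c'},f_{c^*}\rangle=0$. Thus $F$ and $F\circ\pi$ are $2q$-close.

Apply Lemma 5 with $Q=q^2$, $b=2q$ and $g=1$. Here $e=\lceil q^2/(2q-1)\rceil=(q+1)/2$, so the threshold for $n$ is $2eQ=q^2(q+1)$. ∎

**Proof of Theorem 1.** Take the chain of Proposition 6 with $n=K$, which is even. Apply Lemma 4 with $L=2^a$, and let $w$ run through the rows of a Hadamard matrix of order $K$. ∎

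## 5. Every zone width and every large set size

**Lemma 7.** *Let $0<\delta\le1$, and let $M,D,n_0$ be positive integers such that*

1. *$M\le(1+\delta)D$;*
2. *an $(M,n,D)$-chain over $\mu_p$ exists for every $n\ge n_0$;*
3. *every interval $[y,(1+\delta)y]$ with $y\ge n_0$ contains a $p$-admissible number.*

*Then $N_p(K,Z)\le(1+\delta)^3K(Z+1)$ for all $K\ge n_0\max(D,2p/\delta)$ and all $Z\ge1$.*

*Proof.* Put $T=(1+\delta)K(Z+1)/D$, so that $T\ge n_0$. Choose $L=p^a$ with $a\ge0$ and $n_0\le T/L<pn_0$. Choose a $p$-admissible $n\in[T/L,(1+\delta)T/L]$. Then
$$n_0\le n\le2pn_0\le\delta K.$$
Put $s=\lceil K/n\rceil$. Then $K\le sn\le(1+\delta)K$, and so
$$s(Z+1)\le DT/n\le DL.\tag{6}$$

Take the sequences $x_w$ of Lemma 4. Let $W^0,\dots,W^{s-1}$ be any $n\times n$ matrices over $\mu_p$, each with orthogonal rows. Write $W^i_k$ for row $k$ of $W^i$, and define
$$y_{i,k}(v)=x_{W^i_k}\bigl(v+i(Z+1)\bigr).$$
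For $|\tau|\le Z$ we have
$$R_{y_{i,k},y_{j,l}}(\tau)=R_{x_{W^i_k},x_{W^j_l}}(\tau'),\qquad\text{where }\tau'=\tau+(j-i)(Z+1).$$
By (6), $|\tau'|\le DL$. So by (2) this correlation vanishes unless $\tau'=0$. That case forces $i=j$ and $\tau=0$, and then the correlation vanishes unless $k=l$.

Any $K$ of these $sn$ sequences therefore form an $(N,K,Z)$ set, where
$$N=nLM\le(1+\delta)TM\le(1+\delta)^3K(Z+1).\qquad∎$$

**Proof of Theorem 2.** The lower bound is (1).

*Upper bound.* Let $K$ be large. By (F3), choose a prime $q\equiv3\pmod 4$ in $[K^{1/5}/2,K^{1/5}]$. Set
$$M=q(q+1),\qquad D=q(q-2),\qquad n_0=q^2(q+1),\qquad\delta=\frac3{q-2}.$$
Condition 1 of Lemma 7 holds with equality. Condition 2 is Proposition 6. If $y\ge n_0$, then $q\le y^{1/3}$, so $\delta y\ge3y^{2/3}$. Condition 3 now follows from (F1) and (F2), since $n_0$ is large.

Moreover $4/\delta\le D$, and $n_0D=q^3(q^2-q-2)\le K$. So Lemma 7 applies. It gives the upper bound, because $\delta=O(K^{-1/5})$.

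*Inequivalence.* In both Theorems 1 and 2, the set consists of shifts of $K$ sequences $x_{W^i_k}$, where the $W^i$ are arbitrary Hadamard matrices of order $n$. (Theorem 1 uses a single matrix.) In both cases $M\le2D$.

Fix $w\in\{\pm1\}^n$. Let $S$ be the set of $\tau\in\mathbb Z_N$ such that $x_w(\cdot+\tau)$ equals $x_{w'}$ for some $w'$. Two distinct elements of $S$ have cyclic distance greater than $DL$. Otherwise some correlation in (2) would equal $N$ at a nonzero shift inside the zone. Hence $|S|\le N/(DL)\le2n$.

The map $w'\mapsto x_{w'}$ is injective by (2), and it commutes with negation. So at most $4n$ vectors $w'$ give a sequence equivalent to $x_w$.

Now obtain the $W^i$ independently from one fixed Hadamard matrix, by permuting its columns and changing their signs uniformly at random. Condition on the value $w$ of one row. Any other row of the same matrix is then uniform among the $\binom n{n/2}\ge2^{n/2}$ sign vectors orthogonal to $w$. Any row of another matrix is uniform on $\{\pm1\}^n$. So the probability that some two of our $K$ sequences are equivalent is at most
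$$4nK^2\,2^{-n/2}.$$
This is less than $1$ in Theorem 1, where $n=K\ge392$. It is also less than $1$ for large $K$ in Theorem 2, where $K^{3/5}/8\le n\le K$. ∎

## 6. Every fixed alphabet

**Proposition 8.** *Let $p$ be an odd prime and let $m\ge3$. A $(p^m,n,p^m-p^2)$-chain over $\mu_p$ exists for all sufficiently large $n$.*

*Proof.* Identify $X=\mathbb F_p^m$ with $\mathbb Z_{p^m}$ through base-$p$ digits $\xi_1,\dots,\xi_m$, with $\xi_1$ the least significant. Let $\pi$ be addition of $1$ in $\mathbb Z_{p^m}$, which is a single cycle. Let $E$ be the frame of all $p^m$ characters $\psi_v(\xi)=\omega^{v\cdot\xi}$, where $v\in\mathbb F_p^m$.

A *gate* is a permutation $\sigma$ of $X$ that applies a permutation of $\mathbb F_p^2$ to some pair $J$ of coordinates and fixes the other coordinates. If $v$ and $v'$ differ outside $J$, then summing over the coordinates outside $J$ gives $\langle\psi_v,\psi_{v'}\circ\sigma\rangle=0$. Grouping the $v$ by their coordinates outside $J$ shows that $E$ and $E\circ\sigma$ are $p^2$-close.

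We claim that $\pi$ is a product of gates. Facts of this kind are known in reversible computing [16]. Here is a direct proof, using Barrington's commutator trick [17].

For $0\le i<j\le m$ and $c\in\mathbb F_p$, let $T_{j,i}(c)$ add $c$ to $\xi_j$ if $\xi_1=\dots=\xi_i=p-1$, and do nothing otherwise. For $1\le i<j$, let $U_{j,i}$ negate $\xi_j$ if $\xi_i=p-1$, and do nothing otherwise. The maps $T_{j,0}(c)$ and $U_{j,i}$ are gates. For $i\ge 1$,
$$T_{j,i}(c)=U_{j,i}\circ T_{j,i-1}(-c/2)\circ U_{j,i}\circ T_{j,i-1}(c/2).$$
Indeed, if the conditions of both $U_{j,i}$ and $T_{j,i-1}$ hold, the right side acts on $y=\xi_j$ by
$$y\mapsto y+c/2\mapsto-y-c/2\mapsto-y-c\mapsto y+c.$$
If either condition fails, the remaining factors cancel. By induction on $i$, every $T_{j,i}(c)$ is a product of gates. Applying $T_{m,m-1}(1),T_{m-1,m-2}(1),\dots,T_{1,0}(1)$ in this order adds $1$ with carries. This proves the claim.

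Write $\pi=\sigma_g\circ\dots\circ\sigma_1$ with each $\sigma_i$ a gate. Put $F_0=E$ and $F_i=E\circ\sigma_i\circ\dots\circ\sigma_1$. The pair $(F_{i-1},F_i)$ is the pair $(E,E\circ\sigma_i)$ composed with a common permutation, so it is $p^2$-close. Also $F_g=F_0\circ\pi$. Now apply Lemma 5. ∎

This argument cannot work for $p=2$. For $m\ge3$, every gate on $\mathbb F_2^m$ is an even permutation, whereas a $2^m$-cycle is odd. This is why Section 4 uses a different frame.

**Proof of Theorem 3.** If a prime $p$ divides $r$, then $\mu_p\subseteq\mu_r$, so $N_r(K,Z)\le N_p(K,Z)$. By (1) and Theorem 2, it suffices to prove the upper bound when $r=p$ is an odd prime.

Fix $0<\delta\le1$. Choose $m\ge3$ so large that $M=p^m$ and $D=p^m-p^2$ satisfy $M\le(1+\delta)D$. Proposition 8 gives condition 2 of Lemma 7 for all large $n_0$.

By (F4), the numbers $p^i(2p)^j$ with $i,j\ge0$ and $i+j\ge1$ are $p$-admissible. The ratio $\log(2p)/\log p$ is irrational. Hence there is a $j_0$ such that the points $j\log(2p)$, for $1\le j\le j_0$, meet every arc of length $\log(1+\delta)$ in $\mathbb R/(\log p)\mathbb Z$. So every interval $[y,(1+\delta)y]$ contains a number $p^i(2p)^j$ with $i\in\mathbb Z$ and $1\le j\le j_0$. If $y\ge(2p)^{j_0}$, then $i\ge0$. This gives condition 3 for large $n_0$.

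Lemma 7 now gives $N_p(K,Z)\le(1+\delta)^3K(Z+1)$ for all $Z\geq 1$, once $K$ exceeds a bound depending only on $p$ and $\delta$. Since $\delta$ is arbitrary, the theorem follows. ∎

## 7. What is not decided here

The construction needs $K$ to be large. It does not decide whether $N\ge2KZ$ holds for a small fixed set size such as $K=2$, and it does not bear on the existence of circulant Hadamard matrices. It also does not decide whether a binary set with $K,Z\ge2$ can meet (1) with exact equality.
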